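\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\m}{{\mathfrak m}}

\title{Isomorphism Problems for Trigonometric Shuffle Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine all isomorphisms between spherical trigonometric shuffle algebras, under two mild conditions on their structure functions.
Every isomorphism sends the standard generators to scalar multiples of standard generators.
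This proves the loop analogue of the Andruskiewitsch--Dumas conjecture in every symmetrizable type.
It also shows that the $K$-theoretic Hall algebra of a quiver determines the underlying graph, and that the spherical Hall algebra of vector bundles on a curve determines its zeta function.
\end{abstract}

\section{Introduction}

Let ${\mathfrak g}$ be a complex simple Lie algebra with Dynkin diagram $\Delta$, and suppose that $q\in\C^\times$ is not a root of unity.
The positive part $U_q^+({\mathfrak g})$ of the quantized enveloping algebra has some evident automorphisms: the Chevalley generators can be rescaled, or permuted by a symmetry of $\Delta$.
Andruskiewitsch and Dumas \cite{AD} conjectured that these generate the whole automorphism group.
After several cases of small rank had been settled (see for example \cite{AD,LL}), the conjecture was proved by Yakimov \cite{Yak}, who also solved the isomorphism problem for these algebras.
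His method was extended to other quantum nilpotent algebras in \cite{GY}.

The loop counterparts of $U_q^+({\mathfrak g})$ are {\it shuffle algebras}, which go back to Feigin and Odesskii \cite{FO}.
To a matrix of rational functions $g=(g_{ij})_{i,j\in I}$ one attaches an algebra $\A(g)$ with generators $e_{i,n}$ ($i\in I$, $n\in\Z$), in which the series $e_i(z)$ and $e_j(w)$ commute up to the factor $g_{ij}(z/w)$.
For suitable $g$ one obtains the positive half of a quantum loop group in Drinfeld's presentation \cite{En,NT}, the positive half of the elliptic Hall algebra \cite{SV2,Ne1}, the localized $K$-theoretic Hall algebra of a quiver \cite{Ne2}, or the spherical Hall algebra of vector bundles on a curve over a finite field \cite{SV1}.
Here too there are evident isomorphisms, of the form
\begin{equation}\label{mono}
e_{i,n}\mapsto c_i\,t_i^{\,n}\,e'_{\pi(i),\,\epsilon_i n+m_i}\qquad (c_i,t_i\in\C^\times,\ m_i\in\Z,\ \epsilon_i=\pm1),
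\end{equation}
where $\pi$ is a bijection of the indexing sets.
We call these {\it monomial}.
To our knowledge it has not been decided, for any of the algebras just listed, whether there are others.
The method of \cite{Yak,GY} depends on an embedding in a quantum torus of finite rank, whereas $\A(g)$ is not even finitely generated.
The space of generators has infinite dimension, so there is something to prove even for graded maps.

In Sect.~2 we define $\A(g)$ and describe its derivations.
In Sect.~3 we show that all isomorphisms are monomial (Thm.~\ref{main}).
We need only assume that no row of $g$ is a non-trivial translate of a row, and that each $g_{ii}$ has a zero which is not a root of unity.
The second assumption can be dropped if one only asks which algebras are isomorphic.
When $g$ is connected, it follows that $\Aut\A(g)$ is a finite extension of $(\C^\times)^{|I|+1}\rtimes\Z^I$ (Cor.~\ref{finite}).
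In Sect.~4 we make the answer explicit for quantum loop groups of all symmetrizable types (Cor.~\ref{loop}), for quivers (Cor.~\ref{quiver}) and for curves (Cor.~\ref{curve}).
We also solve the isomorphism problem for the rational shuffle algebras which arise in cohomology (Thm.~\ref{additive}).
These can have automorphisms which are not graded (Rk.~\ref{exotic}).

The proof follows the grading through an isomorphism.
It becomes a diagonalizable derivation, and we show that a component of positive degree would be given by a commutator with some rational function $a$.
We then filter by the lexicographically ordered set $\N\times\Z$ and compute the leading term of every power of $\ad a$ on a generator.
Restricting isomorphisms through the leading terms of iterated commutators is a method of Dixmier \cite{Dix}, developed by Bavula and Jordan \cite{BJ}; it is combined with a lexicographic filtration by Levy \cite{Le}.
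Our filtration is defined by specializing variables to a geometric progression.
Such specializations are a standard tool for shuffle algebras, see \cite{FHHSY,Ne1}.
The proofs in Sects.~2 and 3 are self-contained, and in Sect.~4 the literature is used only to identify particular algebras with some $\A(g)$.

We do not treat Drinfeld doubles, which can have braid group symmetries.
Nor do we determine the automorphism groups in the rational case.

{\it Notation.}
All algebras are over $\C$, and $\N$ contains $0$.
The standard basis of $\Z^I$ is $\{\alpha_i\}$, and $|D|$ is the sum of the coordinates of $D\in\Z^I$.
We write $(\ad a)(b)=ab-ba$ and $\delta(x)=\sum_{n\in\Z}x^n$.

\section{Generators, Relations and Derivations}

Let $I$ be a finite set, whose elements we call colours.

\begin{definition}
A {\rm structure matrix} is a family $g=(g_{ij})_{i,j\in I}$ of rational functions in one variable, with no zeros or poles at $0$ or $\infty$, such that
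$$g_{ij}(x)g_{ji}(1/x)=1,\qquad g_{ii}(1)=-1,\qquad g_{ii}\mbox{ is not constant}.$$
It is {\rm separated} if the identities $g_{ij}(tx)=g_{lj}(x)$ for all $j\in I$ force $i=l$ and $t=1$.
It is {\rm non-torsion} if each $g_{ii}$ has a zero which is not a root of unity.
\end{definition}

A {\it kernel} for $g$ is a family of non-zero rational functions $\zeta_{ij}$ with $\zeta_{ij}(x)/\zeta_{ji}(1/x)=g_{ij}(x)$.
The following {\it standard} kernel always exists.
For each unordered pair $i\neq j$ write $g_{ij}=A/B$ with $A,B$ polynomials, and put $\zeta_{ij}(x)=A(x)$, $\zeta_{ji}(x)=B(1/x)$.
If $b_1,\ldots,b_r$ are the zeros of $g_{ii}$, with multiplicities, then $g_{ii}=(-1)^{r+1}\prod_s(x-b_s)/(b_sx-1)$, and we put
$$\zeta_{ii}(x)=x^{-\lfloor r/2\rfloor}(1+x)^{\nu}\,\frac{(x-b_1)\cdots(x-b_r)}{x-1},$$
where $\nu=0$ for odd $r$ and $\nu=1$ for even $r$.

Each variable $x$ below has a colour $c(x)\in I$.
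A finite set $X$ of variables has {\it weight} $\sum_{x\in X}\alpha_{c(x)}$, and $X_i$ denotes its subset of colour $i$.
For disjoint sets $Y,Z$ put
$$\zeta(Y,Z)=\prod_{y\in Y,\,z\in Z}\zeta_{c(y)c(z)}(y/z),\qquad g(Y,Z)=\zeta(Y,Z)/\zeta(Z,Y).$$
For ${\bf n}\in\N^I$ let ${\cal S}_{\bf n}$ be the space of rational functions in a set of variables of weight ${\bf n}$ which are symmetric in each colour.
Then ${\cal S}=\bigoplus{\cal S}_{\bf n}$ is an associative algebra under the shuffle product
$$(F*G)(X)=\sum_{X=Y\sqcup Z}F(Y)\,G(Z)\,\zeta(Y,Z),$$
where $Y$ and $Z$ have the weights of $F$ and $G$.

\begin{definition}
Let $e_{i,n}\in{\cal S}_{\alpha_i}$ be the function $x^n$.
The {\rm shuffle algebra} $\A(g)$ is the unital subalgebra of ${\cal S}$ generated by the $e_{i,n}$ for $i\in I$, $n\in\Z$.
\end{definition}

An element of weight ${\bf n}$ has {\it degree} $|{\bf n}|$, and the word {\it graded} will always refer to this degree.
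The part of degree one is $V=\bigoplus_iV_i$, where $V_i=\C[x^{\pm1}]$.

\begin{lemma}\label{relations}
(a) The relations among the $e_{i,n}$ do not depend on the choice of kernel.

(b) The assignment (\ref{mono}) extends to an isomorphism $\A(g)\rightarrow\A(g')$ if and only if
\begin{equation}\label{match}
g'_{\pi(i)\pi(j)}(x/y)=g_{ij}\big(t_ix^{\epsilon_i}/t_jy^{\epsilon_j}\big)\quad\mbox{for all }i,j\in I.
\end{equation}
\end{lemma}

\begin{proof}
Fix a total order on a set $X$ of weight $\alpha_{i_1}+\ldots+\alpha_{i_r}$.
After division by $\prod_{x<y}\zeta(x,y)$, the product $e_{i_1,n_1}*\cdots*e_{i_r,n_r}$ becomes
\begin{equation}\label{word}
\sum x_1^{n_1}\cdots x_r^{n_r}\prod_{a<b,\ x_a>x_b}g(x_a,x_b).
\end{equation}
The sum is over all enumerations $x_1,\ldots,x_r$ of $X$ with $c(x_a)=i_a$.
A combination of words vanishes in $\A(g)$ exactly when the same combination of the expressions (\ref{word}) vanishes.
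This proves (a).

Suppose (\ref{match}) holds.
Replace each variable $x$ of colour $i$ by $t_ix^{\epsilon_i}$, multiply by $c_ix^{m_i}$, and give $x$ the colour $\pi(i)$.
This injective operation takes the expression (\ref{word}) for a word to that for its image under (\ref{mono}).
Hence (\ref{mono}) extends to an isomorphism.

For the converse, regard $u\in V_i\otimes V_j$ and $u'\in V_j\otimes V_i$ as Laurent polynomials in two variables.
If $i\neq j$, then $u+u'$ vanishes in $\A(g)$ if and only if
$$u(x,y)g_{ij}(x/y)+u'(y,x)=0.$$
If $i=j$, then $u$ vanishes if and only if this equation holds with $u'=u$.
For the standard kernel there is a non-zero solution with $u=(x-y)^{\delta_{ij}}\zeta_{ji}(y/x)$.
The map (\ref{mono}) substitutes $t_ix^{\epsilon_i},t_jy^{\epsilon_j}$ for $x,y$ in $u(x,y)$ and $u'(y,x)$, and multiplies both by the same monomial.
The result is a relation in $\A(g')$ only if (\ref{match}) holds.
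\end{proof}

From now on we use the standard kernel and write $\A=\A(g)$.
A function which is symmetric in $x$ and $y$ cannot have a simple pole along $x=y$.
Hence the elements of $\A$ are Laurent polynomials.
We will need a slightly larger algebra.
Call a linear form $x-ty$ ($t\in\C^\times$) {\it harmless} if $c(x)\neq c(y)$, or if $t$ is a root of unity different from $1$.
Let $\B\subset{\cal S}$ be spanned by those symmetric functions which are quotients of a Laurent polynomial by a product of harmless forms.
The same remark about simple poles shows that $\B$ is a subalgebra.

Put $e_i(z)=\sum_ne_{i,n}z^{-n}$, so that $e_i(z)=\delta(x/z)$ as a function of $x$.
For given $i,j$ define Laurent polynomials
$$\eta(z,w)=(z-w)^{\delta_{ij}}\zeta_{ij}(z/w),\qquad \eta'(z,w)=(z-w)^{\delta_{ij}}\zeta_{ji}(w/z).$$
The definition of the product gives
\begin{equation}\label{quadratic}
\eta'(z,w)\,e_i(z)*e_j(w)=\eta(z,w)\,e_j(w)*e_i(z).
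\end{equation}
These are the only relations we need to differentiate.
A derivation of $\A$ has {\it weight} $D\in\Z^I$ if it maps each $\A_{\bf n}$ into $\A_{{\bf n}+D}$.
Every derivation is the sum of its components of the various weights, and this sum is finite on each element.

\begin{lemma}\label{derivations}
Let $d$ be a non-zero derivation of $\A$ of weight $D$.

(a) $|D|\geq0$.

(b) If $|D|=0$ and $g$ is separated, then $D=0$ and $d$ acts on each $V_i$ as a differential operator of order at most one.

(c) If $|D|>0$, then $D\in\N^I$ and $d$ is the restriction of $\ad a$ for some $a\in\B_D$.
\end{lemma}

\begin{proof}
Let $P_i(z)=d(e_i(z))$.
This is zero unless $D+\alpha_i\in\N^I$.
Apply $d$ to (\ref{quadratic}) and evaluate on a set $\tilde X$ of weight $D+\alpha_i+\alpha_j$.
We obtain
\begin{multline}\label{leibniz}
\sum_{y\in\tilde X_j}\delta(y/w)\,P_i(z;\tilde X\setminus y)\,\Big(\eta'(z,y)\zeta(\tilde X\setminus y,y)-\eta(z,y)\zeta(y,\tilde X\setminus y)\Big)\\
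=\sum_{x\in\tilde X_i}\delta(x/z)\,P_j(w;\tilde X\setminus x)\,\Big(\eta(x,w)\zeta(\tilde X\setminus x,x)-\eta'(x,w)\zeta(x,\tilde X\setminus x)\Big).
\end{multline}

Fix $i$ and a set $X$ of weight $D+\alpha_i$.
Let $K=\C(X)$, and let $f$ generate the annihilator of the series $P_i(z;X)$ in $K[z^{\pm1}]$.
Take $\tilde X=X\cup\{y\}$ with $y$ of an arbitrary colour $j$, and multiply (\ref{leibniz}) by $\prod_{x\in\tilde X_i}(z-x)$.
The right side vanishes, and the series $\delta(y/w)$ on the left are linearly independent.
Therefore $P_i(z;X)$ is killed by $\prod_{x\in\tilde X_i}(z-x)\cdot C_j(z)$, where
$$C_j(z)=\eta'(z,y)\zeta(X,y)-\eta(z,y)\zeta(y,X)\in K(y)[z^{\pm1}].$$
The annihilator in $K(y)[z^{\pm1}]$ is still generated by $f$, as one sees by expanding in a $K$-basis of $K(y)$.
If $j=i$ we may cancel the factor $z-y$, since $y$ is transcendental over $K$.
Thus
\begin{equation}\label{divides}
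f\ \mbox{ divides }\ C_j(z)\prod_{x\in X_i}(z-x)\quad\mbox{for every }j\in I.
\end{equation}

Call $\xi\in\overline K^\times$ {\it resonant} if $C_j(\xi)=0$ for all $j$.
This means that for every $j$ we have
\begin{equation}\label{resonant}
g_{ij}(\xi/y)=\prod_{x\in X}g_{c(x)j}(x/y)
\end{equation}
as functions of $y$.
If $X$ is empty, then (\ref{resonant}) fails for $j=i$.
So $f$ is a unit and $P_i=0$, which proves (a).
Now let $x\in X$, take $j=c(x)$ and let $b$ be a zero of $g_{jj}$.
The variables in $X$ are independent, so the right side of (\ref{resonant}) vanishes at $y=x/b$.
Hence a resonant $\xi$ lies in $\C^\times x$, for every $x\in X$.

Suppose that $X=\{x\}$ and that $g$ is separated.
A resonant $\xi=tx$ satisfies $g_{ij}(tu)=g_{c(x)j}(u)$ for all $j$, so $c(x)=i$ and $\xi=x$.
If $c(x)\neq i$, then $f$ is a unit by (\ref{divides}).
If $c(x)=i$, then
$$C_i(z)=\eta'(z,y)\zeta(y,x)\big(g_{ii}(x/y)-g_{ii}(z/y)\big)$$
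has a simple zero at $z=x$, so $f$ divides $(z-x)^2$.
This says that $d(h)=uh+v\,dh/dx$ for all $h\in V_i$, where $u=d(1)$ and $v=d(x)-x\,d(1)$ are computed in $V_i$.
We have proved (b).

Suppose finally that $|D|>0$.
Then $X$ has at least two elements, so nothing is resonant and $f$ divides $\prod_{x\in X_i}(z-x)$.
It follows that
$$P_i(z;X)=\sum_{x\in X_i}\delta(x/z)\,A_i(x;X\setminus x)$$
for a unique rational function $A_i$, which is symmetric in $X\setminus x$.
Since some $P_i$ is non-zero, $D\in\N^I$.
For $Y$ of weight $D$ and $x$ of colour $i$, put $B_i(x;Y)=\zeta(Y,x)-\zeta(x,Y)$.
Compare the coefficients of $\delta(x/z)\delta(y/w)$ in (\ref{leibniz}), with $\tilde X=Y\cup\{x,y\}$.
After cancelling $(x-y)^{\delta_{ij}}\zeta(x,y)\zeta(y,x)$ we find
$$A_i(x;Y)\,B_j(y;Y)=A_j(y;Y)\,B_i(x;Y).$$
Choose a colour $j$ which occurs in $Y$.
Then $g(Y,y)$ has a zero as a function of $y$, so $B_j\neq0$.
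The case $i=j$ shows that $a=A_j(y;Y)/B_j(y;Y)$ does not depend on $y$, and the general case gives $A_i=aB_i$ for all $i$.
Hence $d$ and $\ad a$ agree on the generators, and so on $\A$.

It remains to check that $a\in\B$.
The function $A_i(x;Y)\prod_{y\in Y_i}(x-y)$ is a Laurent polynomial, because it is the constant term of $P_i(z)\prod_{y\in Y_i}(z-y)$.
Suppose that $a$ has a pole along an irreducible hypersurface $H\subset(\C^\times)^Y$.
Then $B_i(x;Y)$ vanishes on $H$ identically in $x$, for every colour $i$.
In other words, $g(Y,x)=1$ on $H$.
Let $y\in Y$ and take $x$ of colour $c(y)$.
At each point of $H$, a zero of the factor $g(y,x)$ must be cancelled by a pole of another factor.
So $H$ is given by an equation $y=ty'$.
This holds for every $y\in Y$, and therefore $Y=\{y,y'\}$.
If both variables have colour $i$, then $g_{ii}(tu)g_{ii}(u)=1$.
In that case $t\neq1$, and multiplication by $t^2$ permutes the zeros of $g_{ii}$.
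Hence $y-ty'$ is harmless.
\end{proof}

\section{The Isomorphism Problem}

Let $\A=\A(g)$ and $\A'=\A(g')$.
Denote by $\m\subset\A$ the ideal spanned by the elements of positive degree, and by $\partial$ the derivation which is multiplication by $r$ in degree $r$.
We use primes for the corresponding objects in $\A'$.

\begin{lemma}\label{augmentation}
Any isomorphism $\phi:\A\rightarrow\A'$ maps $\m$ onto $\m'$.
In particular, $\phi$ induces a graded isomorphism $\A\rightarrow\A'$.
\end{lemma}

\begin{proof}
By Lemma \ref{derivations}(a), the derivation $\phi\partial\phi^{-1}$ has no component which lowers the degree.
Its image therefore lies in $\m'$.
This image is $\phi(\m)$, and both ideals have codimension one.
Since $\A$ and $\A'$ are generated in degree one, each is isomorphic to its associated graded algebra for the powers of $\m$ or $\m'$.
\end{proof}

\begin{lemma}\label{graded}
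If $g$ and $g'$ are separated, then every graded isomorphism $\phi:\A\rightarrow\A'$ is monomial.
\end{lemma}

\begin{proof}
The space $V$ is a free module of rank one over $R=\prod_{i\in I}\C[x^{\pm1}]$.
For $h=(h_i)\in R$, multiplication of $F(X)$ by $\sum_{x\in X}h_{c(x)}(x)$ is a derivation of ${\cal S}$.
It acts on $V$ as $h$, so it preserves $\A$.
Transport it to $\A'$ by $\phi$.
Lemma \ref{derivations}(b) shows that $T_h=\phi h\phi^{-1}$ preserves each $V'_j$ and acts there as a differential operator of order at most one.
The same is true of $T_h^2=T_{h^2}$, so $T_h$ has order zero.
Thus $\phi R\phi^{-1}\subset R'$, and equality holds by symmetry.

An algebra isomorphism $R\rightarrow R'$ permutes the factors and sends $x$ to $t_ix^{\epsilon_i}$ in each of them.
Moreover, $\phi$ sends the generator $\sum_ie_{i,0}$ of the $R$-module $V$ to a generator of $V'$, whose components must be of the form $c_ix^{m_i}$.
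Hence $\phi$ is given by (\ref{mono}).
\end{proof}

These two lemmas decide when $\A$ and $\A'$ are isomorphic.
To find all isomorphisms we must exclude terms of higher degree, and for this we introduce a filtration of $\B$.
Until the end of Lemma \ref{powers}, assume that $g$ is non-torsion.

Fix a colour $i$.
We claim that $g_{ii}$ has a zero $b$, not a root of unity, such that $b^{-m}$ is not a zero of $g_{ii}$ for any $m\geq1$.
Indeed, the inverse of a zero is a pole.
So if the claim were false, we could repeatedly pass from a zero $b$ to a zero $b^{-m}$ with $m\geq2$, and obtain infinitely many zeros.
Put $p=b^{-1}$.
Then
\begin{equation}\label{choice}
\zeta_{ii}(p^{-1})=0,\qquad \zeta_{ii}(p^m)\neq0\ \mbox{ for }m\geq1,
\end{equation}
and $\zeta_{ii}(p^m)$ is finite for all $m\neq0$.

Let $W_k=\{w,pw,\ldots,p^{k-1}w\}$, with all elements of colour $i$, and let $\gamma_k=\prod_{0\leq s<r<k}\zeta_{ii}(p^{r-s})$, which is non-zero.
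No harmless form vanishes identically on $W_k$.
For $F\in\B_{\bf n}$ and $0\leq k\leq n_i$ we may therefore define
$$F^{[k]}(w;Z)=\frac{F(W_k\cup Z)}{\gamma_k\,\zeta(W_k,Z)},$$
where $Z$ has weight ${\bf n}-k\alpha_i$.
We set $F^{[k]}=0$ for $k>n_i$.

\begin{definition}
Let $F\in\B_{\bf n}$ be non-zero, and let $k$ be maximal such that $F^{[k]}\neq0$.
Expand at $w=\infty$:
$$F^{[k]}=w^lF^\sharp(Z)+\mbox{lower powers of }w,\qquad F^\sharp\neq0.$$
We call $(k,l)$ the {\rm order} of $F$, and $F^\sharp$ its {\rm leading coefficient}.
Orders are compared lexicographically.
\end{definition}

Any factor of the denominator of $F^{[k]}$ which involves $w$ has a monomial as its leading coefficient in $w$.
Hence $F^\sharp\in\B_{{\bf n}-k\alpha_i}$.
Note also that $k\geq1$ whenever $n_i\geq1$, since passing to $F(W_1\cup Z)$ only renames a variable.
For ${\bf d}\in\N^I$ put $\chi({\bf d})=\prod_jg_{ji}(0)^{d_j}\in\C^\times$.

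\begin{lemma}\label{product}
Let $F$ and $G$ have orders $(k,l)$ and $(k',l')$, and let ${\bf d}$ be the weight of $F^\sharp$.
Then $(F*G)^{[r]}=0$ for $r>k+k'$, and
$$(F*G)^{[k+k']}=p^{k'l}\,\chi({\bf d})^{k'}\,w^{l+l'}\,F^\sharp*G^\sharp+\mbox{lower powers of }w.$$
\end{lemma}

\begin{proof}
A term of $(F*G)(W_r\cup Z)$ corresponds to splittings $W_r=W'\sqcup W''$ and $Z=Z'\sqcup Z''$, where $F$ is evaluated on $W'\cup Z'$.
All factors of such a term are well defined.
By (\ref{choice}), the factor $\zeta(W',W'')$ vanishes if $p^sw\in W'$ and $p^{s+1}w\in W''$ for some $s$.
So only the splittings with $W''=W_s$ and $W'=p^sW_{r-s}$ contribute.
For these we have $\gamma_r=\gamma_{r-s}\gamma_s\,\zeta(W',W'')$.
Dividing by $\gamma_r\zeta(W_r,Z)$, we obtain
$$(F*G)^{[r]}=\sum_{s=0}^r\ \sum_{Z=Z'\sqcup Z''}F^{[r-s]}(p^sw;Z')\,G^{[s]}(w;Z'')\,\zeta(Z',Z'')\,g(Z',W_s).$$
If $r>k+k'$, every term is zero.
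If $r=k+k'$, only $s=k'$ remains, and $g(Z',W_{k'})$ tends to $\chi({\bf d})^{k'}$ as $w\rightarrow\infty$.
\end{proof}

\begin{corollary}\label{domain}
If $F\in\B_{\bf n}$ and $G\in\B_{{\bf n}'}$ are non-zero, then $F*G\neq0$.
\end{corollary}

\begin{proof}
We use induction on $|{\bf n}+{\bf n}'|$.
The case ${\bf n}=0$ is clear.
Otherwise choose the colour $i$ so that $n_i\geq1$.
Then $F^\sharp$ and $G^\sharp$ have fewer variables in total than $F$ and $G$, so $F^\sharp*G^\sharp\neq0$.
Now apply Lemma \ref{product}.
\end{proof}

\begin{lemma}\label{powers}
Let $a\in\B_D$ be non-zero, and suppose that $D_i\geq1$.
Then, for all $n\in\Z$ with at most one exception, $(\ad a)^m(e_{i,n})\neq0$ for every $m\geq0$.
\end{lemma}

\begin{proof}
Let $a$ have order $(k,l)$ and leading coefficient $s$, of weight ${\bf d}$.
Since $k\geq1$ and $p$ is not a root of unity, the number
$$\lambda_n=p^l\chi({\bf d})-p^{kn}$$
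vanishes for at most one $n$.
Suppose $\lambda_n\neq0$.
We claim that $G_m=(\ad a)^m(e_{i,n})$ is non-zero of order $(1+mk,\,n+ml)$, with leading coefficient $\kappa_ms^m$ for some $\kappa_m\in\C^\times$.
Here $s^m$ is the shuffle power, which is non-zero by Cor.~\ref{domain}.

The claim holds for $m=0$, as $e_{i,n}^{[1]}=w^n$.
Assume it for $m$, and apply Lemma \ref{product} to $a*G_m$ and to $G_m*a$.
Their difference has no terms of order above $(1+(m+1)k,\,n+(m+1)l)$.
Its coefficient in that order is
$$\kappa_m\Big(p^{(1+mk)l}\chi({\bf d})^{1+mk}-p^{k(n+ml)}\chi({\bf d})^{mk}\Big)s^{m+1}=\kappa_m\,p^{mkl}\chi({\bf d})^{mk}\,\lambda_n\,s^{m+1}.$$
This is non-zero, which completes the induction.
\end{proof}

\begin{lemma}\label{nohigher}
If $g'$ is non-torsion, then every isomorphism $\phi:\A\rightarrow\A'$ is graded.
\end{lemma}

\begin{proof}
The derivation $\theta=\phi\partial\phi^{-1}$ of $\A'$ is diagonalizable.
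Write $\theta=\sum_D\theta_D$ with $\theta_D$ of weight $D$.
Suppose that $\theta_D\neq0$ and $|D|>0$.
By Lemma \ref{derivations}(c) we have $\theta_D=\ad a$ with $a\in\B'_D$.
By Lemma \ref{powers}, $\theta_D$ does not kill both $e'_{i,0}$ and $e'_{i,1}$ if $D_i\geq1$.
Since there are finitely many colours, only finitely many such $D$ can occur.

Assume that some do occur.
Order the weights first by $|D|$ and then lexicographically, and let $D$ be the largest one with $\theta_D\neq0$.
Choose $i$ with $D_i\geq1$.
The component of $\theta^m(e'_{i,n})$ of weight $\alpha_i+mD$ is $\theta_D^m(e'_{i,n})$.
By Lemma \ref{powers} we can choose $n$ so that this is non-zero for all $m$.
Then the elements $\theta^m(e'_{i,n})$ span a space of infinite dimension, which is impossible for a diagonalizable operator.

Together with Lemma \ref{derivations}(a), this shows that $\theta$ preserves the degree.
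By Lemma \ref{augmentation} it acts as the identity on $\m'/\m'^2$, and hence on $V'$.
So $\theta=\partial'$, that is, $\phi\partial=\partial'\phi$.
\end{proof}

We can now state the solution of the isomorphism problem.

\begin{theorem}\label{main}
Let $g$ and $g'$ be separated structure matrices, indexed by $I$ and $I'$.

(a) The algebras $\A(g)$ and $\A(g')$ are isomorphic if and only if (\ref{match}) holds for some bijection $\pi:I\rightarrow I'$, signs $\epsilon_i$ and scalars $t_i\in\C^\times$.

(b) If $g$ and $g'$ are non-torsion, then the isomorphisms $\A(g)\rightarrow\A(g')$ are exactly the maps (\ref{mono}) for which $(\pi,\epsilon_i,t_i)$ satisfies (\ref{match}).
The $c_i\in\C^\times$ and $m_i\in\Z$ are arbitrary.
\end{theorem}

\begin{proof}
Part (a) follows from Lemmas \ref{relations}, \ref{augmentation} and \ref{graded}.
For (b), use Lemma \ref{nohigher} in place of Lemma \ref{augmentation}.
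\end{proof}

Let $G_I$ be the group of automorphisms $e_{i,n}\mapsto c_it^ne_{i,n+m_i}$.
It is isomorphic to $(\C^\times)^{|I|+1}\rtimes\Z^I$.
Join distinct colours $i$ and $j$ by an edge if $g_{ij}$ is not constant, and call $g$ {\it connected} if the resulting graph is connected.

\begin{corollary}\label{finite}
If $g$ is separated, non-torsion and connected, then $G_I$ is a normal subgroup of finite index in $\Aut\A(g)$.
\end{corollary}

\begin{proof}
Suppose that (\ref{match}) holds and that $g_{ij}$ is not constant.
The left side of (\ref{match}) depends only on $x/y$, so $\epsilon_i=\epsilon_j$.
Comparing zeros leaves finitely many possibilities for $t_i/t_j$.
Hence all the $\epsilon_i$ are equal, and there are finitely many solutions $(\pi,\epsilon_i,t_i)$ up to a common factor in the $t_i$.
Normality is immediate from (\ref{mono}).
\end{proof}

\section{Isomorphisms of Quantum Loop Groups and Hall Algebras}

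Let $(d_{ij})$ be the symmetrization of an indecomposable symmetrizable generalized Cartan matrix, with Dynkin diagram $\Delta$.
Thus $d_{ii}>0$, and $d_{ij}=d_{ji}\leq0$ for $i\neq j$.
For $q\in\C^\times$ not a root of unity, let $U^+(d,q)$ be the shuffle algebra with
$$g_{ij}(x)=\frac{x-q^{-d_{ij}}}{q^{-d_{ij}}x-1}.$$
If $\Delta$ has finite type and $q$ is transcendental, then $U^+(d,q)$ is isomorphic to the subalgebra of the quantum loop group generated by Drinfeld's currents $e_i(z)$, by \cite{NT}.
In the remaining cases we take the shuffle algebra as the definition of the positive half.

\begin{corollary}\label{loop}
(a) $\Aut U^+(d,q)=G_I\rtimes\Aut\Delta$.

(b) $U^+(d,q)\cong U^+(d',q')$ if and only if there are a bijection $\pi$ and a sign $\epsilon$ such that $(q')^{d'_{\pi(i)\pi(j)}}=q^{\epsilon d_{ij}}$ for all $i,j$.
In that case $\pi$ identifies the two Cartan matrices.
\end{corollary}

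\begin{proof}
The matrix $g$ is non-torsion and connected, with $g_{ij}(\infty)=q^{d_{ij}}$ and $g_{ij}(0)=q^{-d_{ij}}$.
If $g_{ii}(tx)=g_{li}(x)$, then $d_{ii}=d_{li}$ and so $l=i$.
Comparing zeros then gives $t=1$.
Hence $g$ is separated.

In (\ref{match}) all the $\epsilon_i$ are equal to one sign $\epsilon$.
The values at $\infty$ give the equalities in (b), and the zeros then give $t_i=t_j$ whenever $d_{ij}\neq0$.
Conversely, these conditions imply (\ref{match}).
Since $q$ is not a root of unity, they also imply $d_{ij}\,d'_{\pi(i)\pi(i)}=d_{ii}\,d'_{\pi(i)\pi(j)}$, which is the last assertion of (b).
If $(d',q')=(d,q)$, then $\epsilon=1$ because the diagonal entries are positive.
This gives (a).
\end{proof}

When there is only one colour, $g$ is separated if and only if it is not a function of $x^h$ for any $h>1$.
Condition (\ref{match}) then reads $g'=g^{\pm1}$.

\begin{corollary}\label{one}
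Let $g$ and $g'$ be separated structure matrices with one colour.
Then $\A(g)\cong\A(g')$ if and only if $g'=g^{\pm1}$.
If $g$ is non-torsion, then $\Aut\A(g)=(\C^\times)^2\rtimes\Z$.
\end{corollary}

\begin{proof}
This follows from Thm.~\ref{main}, since $g\neq g^{-1}$.
\end{proof}

For example, let $g(x)=\prod_{s=1}^3(x-q_s)/(q_sx-1)$, where $q_1,q_2,q_3$ are not roots of unity and $q_1q_2q_3=1$.
For generic parameters, $\A(g)$ is the positive half of the elliptic Hall algebra \cite{SV2,Ne1}.
The three zeros cannot be permuted by multiplication by some $t\neq1$, for then $q_1^3=1$.
So $g$ is separated.
The isomorphism class of $\A(g)$ therefore corresponds to the triple $(q_1,q_2,q_3)$ up to permutation and simultaneous inversion.

Next let $C$ be a smooth, projective, geometrically connected curve of genus $\gamma$ over ${\mathbb F}_q$, with Weil numbers $\sigma_1,\ldots,\sigma_{2\gamma}$.
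Let $U_C$ be the subalgebra of its Hall algebra generated by the characteristic functions of the sets $\Pic^n(C)$, $n\in\Z$.
Schiffmann and Vasserot \cite{SV1} proved that $U_C\cong\A(g_C)$, where
$$g_C(x)=\frac{x-q}{qx-1}\ \prod_{s=1}^{2\gamma}\frac{1-\sigma_sx}{x-\sigma_s}.$$

\begin{corollary}\label{curve}
We have $\Aut U_C=(\C^\times)^2\rtimes\Z$.
If $C'$ is such a curve over ${\mathbb F}_{q'}$, then $U_C\cong U_{C'}$ if and only if $q=q'$ and the two curves have the same zeta function.
\end{corollary}

\begin{proof}
Since $|\sigma_s|=q^{1/2}$, the function $g_C$ has exactly one zero outside the unit circle, namely $q$.
It is therefore separated and non-torsion.
The function $g_C^{-1}$ has $2\gamma$ zeros outside the unit circle, so it cannot equal $g_{C'}$.
Now apply Cor.~\ref{one}.
\end{proof}

Finally, let $Q$ be a finite connected quiver with vertex set $I$.
Loops and multiple edges are allowed.
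Choose multiplicatively independent numbers $q$ and $\tau_e$, one for each edge $e$.
Let $K_Q$ be the shuffle algebra with kernel
$$\zeta_{ij}(x)=\left(\frac{1-x/q}{1-x}\right)^{\delta_{ij}}\prod_{e:i\rightarrow j}\left(\frac1{\tau_e}-x\right)\prod_{e:j\rightarrow i}\left(1-\frac{\tau_e}{qx}\right).$$
Negu\c{t} \cite{Ne2} proved that, over ${\mathbb Q}(q,\tau_e)$ with algebraically independent parameters, this is the localized $K$-theoretic Hall algebra of the preprojective algebra of $Q$.

\begin{corollary}\label{quiver}
We have $\Aut K_Q=G_I$.
If $K_Q\cong K_{Q'}$, for any choices of parameters as above, then $Q$ and $Q'$ have isomorphic underlying graphs.
\end{corollary}

\begin{proof}
Let $n_{ij}$ be the number of edges between $i$ and $j$, where loops are counted twice.
The zeros of $g_{ij}$ are $q$ (if $i=j$), $1/\tau_e$ for $e:i\rightarrow j$, and $\tau_e/q$ for $e:j\rightarrow i$.
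None of them cancels against a pole, and no ratio of two of them is a root of unity.
Thus $g$ is non-torsion, $g_{ij}$ has degree $\delta_{ij}+n_{ij}$, and a non-constant $g_{ij}$ is not invariant under $x\mapsto tx$ for $t\neq1$.
Furthermore $g_{ij}(0)/g_{ij}(\infty)=q^{2\delta_{ij}-n_{ij}}$.
An identity $g_{ii}(tx)=g_{li}(x)$ with $l\neq i$ would give both $1+n_{ii}=n_{li}$ and $2-n_{ii}=-n_{li}$, which is impossible.
So $g$ is separated.
The second assertion follows by comparing degrees in (\ref{match}).

For the first, we may assume $|I|\geq2$ by Cor.~\ref{one}.
If $i\neq j$, then
$$g_{ij}(\infty)=\prod_{e:i\rightarrow j}\frac q{\tau_e}\prod_{e:j\rightarrow i}\tau_e,\qquad g_{ij}(0)=\prod_{e:i\rightarrow j}\frac1{\tau_e}\prod_{e:j\rightarrow i}\frac{\tau_e}q.$$
Suppose that $n_{ij}>0$ and that (\ref{match}) holds with $g'=g$.
Then $g_{\pi(i)\pi(j)}(\infty)$ is $g_{ij}(\infty)$ or $g_{ij}(0)$, according to the sign $\epsilon_i=\epsilon_j$.
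The exponents of the $\tau_e$ show that $\pi$ fixes $i$ and $j$, and the exponent of $q$ shows that the sign is $+1$.
It follows that $t_i=t_j$.
Since $Q$ is connected, the automorphism lies in $G_I$.
\end{proof}

We end with the rational case.
A {\it rational structure matrix} is a family of rational functions such that $g_{ij}(x)g_{ji}(-x)=1$, $g_{ii}(0)=-1$ and $g_{ii}$ is not constant.
It is {\it separated} if $g_{ij}(x+t)=g_{lj}(x)$ for all $j$ forces $i=l$ and $t=0$.
As a kernel we take $\zeta_{ii}(x)=x^{-1}\prod_s(x-b_s)$, where the $b_s$ are the zeros of $g_{ii}$, together with polynomials $\zeta_{ij}$ satisfying $\zeta_{ij}(x)/\zeta_{ji}(-x)=g_{ij}(x)$ for $i\neq j$.
Replace $y/z$ by $y-z$ in the shuffle product, and let $\A^{\rm rat}(g)$ be generated by the $e_{i,n}$ with $n\geq0$.

\begin{theorem}\label{additive}
Let $g$ and $g'$ be separated rational structure matrices.
Then $\A^{\rm rat}(g)\cong\A^{\rm rat}(g')$ if and only if there are a bijection $\pi$ and scalars $s_i\in\C^\times$, $t_i\in\C$ such that
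$$g'_{\pi(i)\pi(j)}(x-y)=g_{ij}(s_ix+t_i-s_jy-t_j)\quad\mbox{for all }i,j.$$
\end{theorem}

\begin{proof}
A series $\sum P_nz^{-n}$ is the same thing as the linear map $z^n\mapsto P_n$ on $\C[z^{\pm1}]$.
In this form $z$ acts by $(zP)(h)=P(zh)$, and $\delta(x/z)$ is evaluation at $x$.
Use linear maps on $\C[z]$ instead, and differences in place of ratios in the arguments of $\zeta$ and $g$.
Then (\ref{quadratic}), (\ref{leibniz}) and (\ref{divides}) hold as before.
Each $g_{jj}$ has a zero $b\in\C$, and evaluating (\ref{resonant}) at $y=x-b$ shows that a resonant $\xi\in\overline K$ lies in $x+\C$.
The rest of the proof of Lemma \ref{derivations}(a),(b) is unchanged, and so is that of Lemma \ref{augmentation}.

The proof of Lemma \ref{graded} now applies with $R=\prod_i\C[x]$.
The automorphisms of $\C[x]$ are affine substitutions and its units are constants.
So a graded isomorphism sends $h(x)\in V_i$ to $c_ih(s_ix+t_i)\in V'_{\pi(i)}$.
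By the proof of Lemma \ref{relations}(b), such a map extends to an isomorphism exactly when the stated identities hold.
\end{proof}

For instance, let $g(x)=\prod_{s=1}^3(x-h_s)/(x+h_s)$, where the $h_s$ are non-zero and have sum zero.
For generic parameters this gives the positive half of the affine Yangian of $\mathfrak{gl}_1$ \cite{Ts}.
Two such algebras are isomorphic if and only if the triples $(h_1,h_2,h_3)$ agree up to permutation and a common scalar.

\begin{rk}\label{exotic}
Lemma \ref{nohigher} is false in the rational case.
Take one colour and $\zeta(x)=(x+1)/x$.
The rational function $\zeta(Y,x)-\zeta(x,Y)$ has total degree at most $-1$, so $\ad e_0$ lowers the total degree of every polynomial.
Hence $\ad e_0$ is locally nilpotent.
Since $e_1*e_0-e_0*e_1$ is the constant function $2$ in two variables, the automorphism $\exp(\ad e_0)$ is not graded.
\end{rk}

\end{document}
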